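\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cis}{\texttt{cIS}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\hm}{\widehat m}

\title{Tight Bounds for Hyperedge Estimation with Colorful Decision Oracles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $s$-colorful decision query to a $d$-uniform hypergraph names $s$ disjoint vertex sets, and asks whether some hyperedge lies in their union and meets all of them. We determine, up to a constant factor and for all $1\le s\le d$, how many such queries are needed to estimate the number of hyperedges to fixed accuracy. With $n$ vertices and $k=d-s+1$, the answer is
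\[
\Theta\bigl(n^{\lfloor k^2/4\rfloor/k}\bigr)\quad\text{for } s<d,
\qquad\qquad
\Theta\bigl(\log^{d-1}n\bigr)\quad\text{for } s=d\ge2 .
\]
This answers a question of Chanda, Das, Ghosh and Mishra. For $s=d$ it closes the gap between the bounds $\Omega((\log n/\log\log n)^{d-3})$ and $O(\log^{3d+5}n)$.

We also treat the model of Dell, Lapinskas and Meeks in which a query on $q$ vertices costs $q^\alpha$, like a call to a decision algorithm. We find the optimal cost for all $s$ and $\alpha$, except that one factor $\log n$ remains for some integers $\alpha\in[1,d-2]$. In particular, for $s=d$ and $\alpha>d-2$, a $(1\pm\eps)$-approximation costs $O(\eps^{-2}n^\alpha)$. Approximate counting then reduces to decision with an overhead independent of $n$.
\end{abstract}

\section{Introduction}

The solutions of problems such as $d$-SUM and $d$-Clique are the hyperedges of an implicit $d$-uniform hypergraph $G=(V,E)$. A decision algorithm, run on a restricted instance, tells us whether a part of $G$ contains a hyperedge. A long line of work asks how efficiently such answers yield an estimate of $m=|E|$ \cite{BHR,DL,CLW,DLM22,BBGM,AMM,DLM24,CEV,CDGM}. Throughout, $n=|V|$. To \emph{estimate $m$} means to output a number in $[(1-\eps)m,(1+\eps)m]$ with probability at least $2/3$.

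\subsection{Models and our results}

Chanda, Das, Ghosh and Mishra \cite{CDGM} arranged the oracles used in this area into a hierarchy. Fix $d\ge2$ and $1\le s\le d$. For disjoint $X_1,\dots,X_s\subseteq V$, the \emph{$s$-colorful decision query} $\cis(X_1,\dots,X_s)$ is \emph{positive} if some hyperedge inside $X_1\cup\dots\cup X_s$ meets every $X_i$. The case $s=1$ is the independent set oracle. The case $s=d$ is the oracle behind the general fine-grained reductions from approximate counting to decision.

Following \cite{DLM24}, we let a query cost $(|X_1|+\dots+|X_s|)^\alpha$ for a fixed $\alpha\in[0,d]$. For $\alpha=0$ the total cost is the number of queries. Deciding whether $m>0$ costs $\Theta(n^\alpha)$, and we call the ratio of a cost to $n^\alpha$ its \emph{overhead}. We address three questions.
\begin{enumerate}
\item[\textbf{Q1.}] For $s<d$, which power of $n$ is the query complexity?
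\item[\textbf{Q2.}] For $s=d$, which power of $\log n$ is the query complexity?
\item[\textbf{Q3.}] What is the overhead when small queries are cheap? Can it be constant?
\end{enumerate}
The first two together are an open problem posed in \cite{CDGM}. Put
\begin{gather*}
k=d-s+1,\qquad g=\max_{r\in\{0,\dots,k\}}\frac{(r-\alpha)(k-r)}{k},\qquad h=\max\{0,\,d-1-\lceil\alpha\rceil\},\\
\Phi=\Phi(n)=n^\alpha\bigl(n^g+\log^h n\bigr).
\end{gather*}
We always have $g\ge0$, and $g>0$ exactly when $s+\alpha<d$.

\begin{theorem}[Upper bound]\label{thm:upper}
For all $1\le s\le d$, $\alpha\in[0,d]$ and $\eps\in(0,1)$, a randomized algorithm estimates $m$ with $s$-colorful decision queries of total cost $O(\eps^{-2}\Phi(n))$ in the worst case.
\end{theorem}

Call $\alpha$ \emph{exceptional} if it is an integer with $\max\{1,d-s\}\le\alpha\le d-2$.

\begin{theorem}[Lower bound]\label{thm:lower}
Fix $\eps\in(0,1)$. Every randomized algorithm that estimates $m$ with $s$-colorful decision queries has, on some input, expected cost $\Omega(\Phi(n))$ if $\alpha$ is not exceptional, and $\Omega(\Phi(n)/\log n)$ if it is.
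\end{theorem}

The value $\alpha=0$ is never exceptional, so \textbf{Q1} and \textbf{Q2} are settled.

\begin{corollary}
For fixed $\eps$, the query complexity of estimating $m$ with the $s$-colorful decision oracle is $\Theta(n^{\lfloor k^2/4\rfloor/k})$ for $s<d$, and $\Theta(\log^{d-1}n)$ for $s=d$.
\end{corollary}

As for \textbf{Q3}, the overhead is polynomial when $s+\alpha<d$ and at most polylogarithmic when $s+\alpha\ge d$. In the latter range it is constant as soon as $\alpha>d-2$.

\subsection{Comparison with prior work}

For graphs, Beame et al.\ \cite{BHR} initiated the study of both oracles, and Dell and Lapinskas \cite{DL} connected the problem to fine-grained complexity. Chen, Levi and Waingarten \cite{CLW} proved the bound $\widetilde\Theta(\sqrt n)$ for $s=1$. Addanki, McGregor and Musco \cite{AMM} used $\widetilde O(\log^5n)$ non-adaptive queries for $s=2$.

For $s=d$, Dell, Lapinskas and Meeks \cite{DLM22} gave an algorithm with $\log^{O(d)}n$ queries. Bhattacharya, Bishnu, Ghosh and Mishra \cite{BBGM} improved it, and Goldreich \cite{Gol} gave a further slight improvement in the setting of cliques. The closest work to ours is \cite{DLM24}. It treats $s=1$ up to a factor $\log^5n$, and $s=d$ up to the constants in the exponent of $\log n$. The intermediate oracles were introduced in \cite{CDGM}, with a lower bound whose exponent is always below $1$. That exponent turns out to be correct exactly when $k\in\{2,3\}$.

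\begin{table}[ht]
\centering\small
\begin{tabular}{llll}
\toprule
Setting & Earlier lower bound & Earlier upper bound & This paper\\
\midrule
$s=1$, $\alpha<d-1$ & $n^{g}$ \cite{DLM24} & $n^{g}\log^5n$ \cite{DLM24} & $\Theta(n^g)$\\
$1<s<d$, $\alpha=0$ & $\widetilde\Omega(n^{(k-1)/k})$ \cite{CDGM} & & $\Theta(n^{\lfloor k^2/4\rfloor/k})$\\
$s=d$, $\alpha=0$ & $\bigl(\frac{\log n}{\log\log n}\bigr)^{d-3}$ \cite{DLM24} & $\log^{3d+5}n$ \cite{BBGM} & $\Theta(\log^{d-1}n)$\\
$s=d$, $\alpha\notin\mathbb Z$ & $\bigl(\frac{\log n}{\log\log n}\bigr)^{d-\lfloor\alpha\rfloor-3}$ \cite{DLM24} & $\log^{4(d-\lceil\alpha\rceil)+18}n$ \cite{DLM24} & $\Theta(\log^{h}n)$\\
\bottomrule
\end{tabular}
\caption{Overhead for fixed $\eps$. The bound of \cite{BBGM} has failure probability $1/\mathrm{poly}(n)$, which would cost us one more factor $\log n$.}
\end{table}

\subsection{Connections to related areas}

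\paragraph{Asymmetric sampling.} Sampling the $d$ coordinates of a hyperedge at different rates is the basis of the coarse estimators in \cite{BHR,DLM22,BBGM,CEV}. Listing hyperedges by recursive splitting appears in \cite{BHR,DLM24}. We use both ideas.

\paragraph{Coverage estimation and optimization.} We weight a hyperedge by the time it takes to find it again. This adapts the coverage estimator of Karp, Luby and Madras \cite{KLM}. To pass from threshold checking to estimation we adapt Chan's randomized optimization technique \cite{Chan}.

\paragraph{Planted instances.} Our hard instances hide a dense structure in a random hypergraph, as in \cite{CLW,DLM24,CDGM}. Our contribution there is an analysis of adaptive queries that loses only constant factors.

\subsection{Notations}

We write $[d]=\{1,\dots,d\}$, $\N=\{0,1,\dots\}$ and $y_+=\max\{y,0\}$. Logarithms have base $2$. We assume $n\ge d$ and put
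\[
L=\lceil\log n\rceil,\qquad \ell^*=\lceil\log\max\{1,m\}\rceil\le dL,\qquad \eta=\frac1{d\cdot d!}.
\]
Hidden constants depend only on $d$ and $\alpha$, and in lower bounds also on $\eps$. A query containing an empty set is negative and need not be asked.

A \emph{box} is a tuple $B=(X_1,\dots,X_d)$ of disjoint vertex sets, and $E(B)$ is the set of hyperedges with one vertex in each $X_i$. A \emph{shape} is a vector $x\in\N^d$, and its \emph{level} is $|x|=\sum_ix_i$. In a random box of shape $x$, the set $X_i$ will have density $\Theta(2^{-x_i})$.

\subsection{Organization of the paper}

Section~\ref{sec:overview} explains the ideas. Section~\ref{sec:est} builds the estimator, and Sections~\ref{sec:poly} and~\ref{sec:log} implement it, which proves Theorem~\ref{thm:upper}. Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}. Applications and open problems are in Sections~\ref{sec:app} and~\ref{sec:concl}.

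\section{Technical Overview}\label{sec:overview}

\subsection{Upper Bounds}

\paragraph{Where earlier algorithms lose.} There are $O(L^{d-1})$ shapes of level $\ell^*$, and a random box of such a shape contains $O(1)$ hyperedges on average. A random hypergraph is hit by boxes of many shapes. A complete $d$-partite hypergraph of the same size is hit by boxes of essentially one shape. Counting nonempty boxes therefore determines $m$ only up to a factor of about $L^{d-1}$. Earlier algorithms pay a power of this factor to refine the estimate.

\paragraph{Replaying the experiment.} We select at most one hyperedge from each box. Once a hyperedge $e$ is selected, we plant it in fresh boxes of random shapes until it is selected again. Up to a known factor, the waiting time is an unbiased estimate of the reciprocal of its selection probability. Hyperedges that are selected often are also found again quickly, so all replays together cost about as much as one pass over the shapes.

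\paragraph{Bounding variance and cost.} The variance is small because a typical hyperedge is almost alone in boxes of some shape. A replay in a badly chosen shape may be crowded, so we stop it at a random budget whose tail has exponent $1+\eta$. This requires a moment of order $1+\eta$ for the crowding in the good shape. We obtain it by averaging over all orders of the coordinates, as in the Shapley value \cite{Sha}.

\paragraph{Removing the last logarithms.} Identifying a hyperedge takes $\Theta(L)$ queries. For $s=d$ and $\alpha=0$ we can afford this in only a $1/L$ fraction of the boxes. A test of constant average cost picks out these boxes. We also need to find $\ell^*$ without paying for a binary search.

\subsection{Lower Bounds}

A query detects the planted structure only if it misses the random background. This is unlikely unless the query covers few $d$-sets that earlier answers have not already excluded. We show that the planted structure rarely meets a query only inside so small a part of it. The resulting bound holds for each query, whatever the history.

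\section{Hyperedge Estimation from Random Boxes}\label{sec:est}

\subsection{Good shapes}

Let $\vec E\subseteq V^d$ consist of the $\vec m=d!\,m$ orderings of hyperedges. For $e\in V^d$ and $T\subseteq[d]$, let $D_T(e)$ count the members of $\vec E$ that agree with $e$ on the coordinates in $T$. For $p\in[0,1]^d$ put
\[
K_T(e,p)=D_T(e)\prod_{i\notin T}p_i .
\]
We write $2^{-x}$ for $(2^{-x_1},\dots,2^{-x_d})$.

\begin{lemma}[Shape lemma]\label{lem:shape}
Let $m\ge1$ and $\ell^*\le\ell\le dL$. There is $W:\vec E\to[1,\infty)$ with $\sum_eW(e)=O(m)$ such that, for every $e\in\vec E$:
\begin{enumerate}
\item[(a)] Some $x\in\{0,\dots,L\}^d$ of level $\ell$ has $K_T(e,2^{-x})^{1+\eta}=O(W(e))$ for all $T\subseteq[d]$.
\item[(b)] Some $x\in\N^d$ of level $\ell$ has $x_d=\lfloor\log D_{[d-1]}(e)\rfloor$, and $K_T(e,2^{-x})^{1+\eta}=O(W(e))$ for all $T\subseteq[d-1]$.
\end{enumerate}
\end{lemma}

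\begin{proof}
Let $\pi$ be a linear order of $[d]$, and let $S$ be the set of predecessors of $i$ in $\pi$. For $e\in V^d$ define
\[
p^\pi_i(e)=D_{S\cup\{i\}}(e)/D_S(e),\qquad \tilde p^\pi_i(e)=\max\{p_i^\pi(e),1/n\},
\]
with $0/0=0$. The number $\tilde p_i^\pi(e)$ depends only on the coordinates in $S\cup\{i\}$, and its sum over $e_i\in V$ is at most $2$. Fix $T$, sum out the coordinates outside $T$ in reverse $\pi$-order, and then sum over the coordinates in $T$. This gives
\[
\sum_{e\in V^d}K_T(e,\tilde p^\pi(e))\le2^d\vec m .
\]
Hence $W(e)=\max_{\pi,T}K_T(e,\tilde p^\pi(e))$ has sum $O(m)$ over $\vec E$. Taking $T=[d]$ shows $W(e)\ge1$ on $\vec E$.

Now fix $e\in\vec E$ and drop it from the notation. By telescoping,
\begin{equation}\label{eq:tele}
K_T(p^\pi)=1\quad\text{whenever $T$ is an initial segment of $\pi$.}
\end{equation}
In particular $\prod_ip_i^\pi=1/\vec m$. For each of (a) and (b) we first find a real vector $q$ with $\prod_iq_i=1/\vec m$ and $K_T(q)\le W^{1-\eta}$ for the relevant sets $T$.

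For (a), let $q_i^\pi=\max\{\tilde p_i^\pi/\sigma,1/n\}$, where $\sigma\ge1$ is chosen so that $\prod_iq_i^\pi=1/\vec m$. Such a $\sigma$ exists by continuity, since $\vec m\le n^d$. As $q^\pi\le\tilde p^\pi$, we have $K_T(q^\pi)\le W$ for all $T$. Put $R=\prod_i\tilde p_i^\pi/p_i^\pi=K_\emptyset(\tilde p^\pi)$. Then $1\le R\le W$ and $\sigma^d\ge R$.

Let $T$ be an initial segment of $\pi$. If $q_i^\pi=1/n$ for all $i\notin T$, then $K_T(q^\pi)\le1$, because $D_T\le n^{d-|T|}$. Otherwise $K_T(q^\pi)\le K_T(\tilde p^\pi)/\sigma\le R/\sigma$ by \eqref{eq:tele}. In both cases $K_T(q^\pi)\le W^{1-1/d}$. Let $q\in[1/n,1]^d$ be the coordinatewise geometric mean of the $d!$ vectors $q^\pi$. Then $K_T(q)$ is the geometric mean of the numbers $K_T(q^\pi)$. Every $T$ is an initial segment of some order, so $K_T(q)\le W^{1-\eta}$.

For (b), let $q$ be the geometric mean of $p^\pi$ over the orders that end in $d$. Then $q_d=1/D_{[d-1]}$. Every $T\subseteq[d-1]$ is an initial segment of one of these orders, so \eqref{eq:tele} gives $K_T(q)\le W^{1-1/(d-1)!}\le W^{1-\eta}$.

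Finally put $x_i=\lfloor\log(1/q_i)\rfloor$, so that $|x|\le\ell+\log d!$. If $|x|>\ell$, decrease coordinates until $|x|=\ell$. If $|x|<\ell$, increase them. In (a) we can stay in $\{0,\dots,L\}^d$, since $\ell\le dL$. In (b) we can leave $x_d$ unchanged, since $x_d\le\log m\le\ell$. Now $2^{-x_i}\le2\,d!\,q_i$ for all $i$, and $(1-\eta)(1+\eta)\le1$ gives the claim.
\end{proof}

\subsection{The estimator}

\begin{definition}[Sampler]
A \emph{sampler} has a known parameter $\kappa=\Theta(1)$ and, for each $0\le\ell\le dL$, a nonempty set $\X_\ell$ of shapes of level $\ell$. For each $x\in\X_\ell$ it has two randomized procedures. A \emph{replay} takes a hyperedge $e$ and succeeds with some probability $\psi_x(e)$. A \emph{trial} outputs at most one hyperedge, and outputs $e$ with probability exactly $\kappa2^{-\ell}\psi_x(e)$. Writing $\Psi_\ell(e)=\sum_{x\in\X_\ell}\psi_x(e)$, we require:
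\begin{enumerate}
\item[(S1)] The expected costs of the trials, summed over $x\in\X_\ell$, are $O(\Phi\cdot(1+m2^{-\ell}))$.
\item[(S2)] For each $e$, the expected costs of the replays of $e$, summed over $x\in\X_\ell$, are $O(\Phi)$.
\item[(S3)] If $\ell\ge\ell^*$, then $\sum_{e\in E}1/\Psi_\ell(e)=O(m)$.
\end{enumerate}
\end{definition}

\paragraph{Procedure \texttt{Estimate}$(\ell,t)$.}
\begin{enumerate}
\item For each $x\in\X_\ell$, run an independent $\mathrm{Poisson}(t)$ number of independent trials.
\item Each time a hyperedge $e$ is output, run replays of $e$ with independent uniform shapes from $\X_\ell$ until one succeeds. The \emph{weight} of this output is the number of replays divided by $|\X_\ell|$.
\item Return $\hm_\ell=2^\ell/(\kappa t)$ times the sum of all weights.
\end{enumerate}

\begin{lemma}[Correctness of \texttt{Estimate}]\label{lem:est}
We have $\E[\hm_\ell]\le m$, and the replays have total expected cost $O(t\Phi m2^{-\ell})$. If $\ell\ge\ell^*$, then $\E[\hm_\ell]=m$ and $\mathrm{Var}(\hm_\ell)=O(2^\ell m/t)$.
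\end{lemma}

\begin{proof}
A trial has at most one output. So the numbers of times that the different hyperedges are output are independent Poisson variables, with means $t\kappa2^{-\ell}\Psi_\ell(e)$. Suppose $\Psi_\ell(e)>0$. The number of replays for one output of $e$ is geometric with parameter $\Psi_\ell(e)/|\X_\ell|$. The weight therefore has mean $1/\Psi_\ell(e)$ and second moment at most $2/\Psi_\ell(e)^2$. By Wald's identity and (S2), computing it has expected cost $O(\Phi/\Psi_\ell(e))$.

Thus $e$ contributes $O(t\Phi2^{-\ell})$ to the expected cost and exactly $1$ to $\E[\hm_\ell]$. The variance of a Poisson sum is its rate times the second moment of a term. So $e$ contributes at most $2^{\ell+1}/(\kappa t\Psi_\ell(e))$ to the variance. For $\ell\ge\ell^*$, (S3) shows that every $\Psi_\ell(e)$ is positive and bounds the sum of these contributions.
\end{proof}

We say that level $\ell$ \emph{fires} if $\hm_\ell\ge2^\ell/4$. Let $t_0$ be a large enough constant. For $t=t_0$, the inequalities of Markov and Chebyshev give
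\begin{equation}\label{eq:fire}
\Pr[\text{some level }\ell\ge\ell'\text{ fires}]\le8m2^{-\ell'},
\qquad
\Pr[\ell^*\text{ fires}]\ge0.99\ \text{ if }m\ge1 .
\end{equation}
Independence between different levels is not needed.

\begin{lemma}\label{lem:reduce}
Suppose that a sampler exists, and that some algorithm of cost $O(\Phi)$ finds, with probability $0.9$, an integer $\ell$ with $\ell^*\le\ell\le\ell^*+O(1)$. Then the conclusion of Theorem~\ref{thm:upper} holds.
\end{lemma}

\begin{proof}
Run \texttt{Estimate}$(\min\{\ell,dL\},C\eps^{-2})$ for a large constant $C$. If $m=0$ it returns $0$. Otherwise, if $\ell$ is as promised, Lemma~\ref{lem:est} and Chebyshev's inequality give the required accuracy with probability $0.9$. For such $\ell$ the expected cost is $O(\eps^{-2}\Phi)$, by (S1) and Lemma~\ref{lem:est}. Stop at ten times this bound. The total failure probability is at most $0.3$.
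\end{proof}

\section{Hyperedge Estimation when $s<d$ or $\alpha>0$}\label{sec:poly}

In this section $\alpha+g>0$. Put $a=\lceil\alpha\rceil$. Let $\X_\ell$ consist of the shapes of level $\ell$ with $0\le x_1\le\dots\le x_d\le L$, and set $x_0=0$.

Take $d$ rows of $2^L$ \emph{slots}. A \emph{placement} is a uniformly random injection of $V$ into the slots. In the box $B$ of shape $x$, the set $X_i$ consists of the vertices in the first $2^{L-x_i}$ slots of row $i$. Then
\[
\Pr[e\in E(B)]=\kappa2^{-|x|},\qquad\kappa=d!\,2^{dL}\Big/\prod_{j=0}^{d-1}(d2^L-j)=\Theta(1).
\]
At least $2^L$ slots are always free. So, given the slots of any other vertices, a vertex lands in a fixed set of $\sigma$ slots with probability at most $\sigma2^{-L}$.

\subsection{Procedure to list the hyperedges of a box}

A \emph{cell of depth $z\le L$} consists, for each $i$, of one dyadic block of $2^{L-\max\{z,x_i\}}$ slots among the first $2^{L-x_i}$ slots of row $i$. There are $2^{\sum_i(z-x_i)_+}$ such cells. Each has at most $2^d$ \emph{children}, the cells of depth $z+1$ inside it. If $Z_1,\dots,Z_d$ are the vertex sets of its blocks, the \emph{test} of the cell is the $s$-colorful query
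\[
\cis(Z_1\cup\dots\cup Z_k,\ Z_{k+1},\dots,Z_d).
\]
We \emph{charge} $(d2^{L-z})^\alpha$ for the test, which is at least its cost. Define
\[
\bar x=\frac{x_1+\dots+x_k}{k},\qquad z_0=\max\{\lceil\bar x\rceil,x_a\},\qquad
c_x=L+(d2^{L-z_0})^\alpha\,2^{\sum_i(z_0-x_i)_+}.
\]

\paragraph{Procedure \texttt{List}$(B)$.} Test all cells of depth $z_0$. Whenever a cell of depth less than $L$ is positive, test its children. Return the positive cells of depth $L$.

\medskip
A cell of depth $L$ has at most one vertex per row, so it is positive exactly when it is a hyperedge. All cells containing such a hyperedge are positive. Hence \texttt{List} returns $E(B)$. The tests at depth $z_0$ are charged at most $c_x$ in total. Let $\xi$ be the charge of all later tests.

\begin{lemma}[Cost of \texttt{List}]\label{lem:list}
We have $\E[\xi]=O(c_xm2^{-|x|})$. Let $e\in\vec E$ and $K=\max_TK_T(e,2^{-x})$. Conditioned on $e_i\in X_i$ for all $i$, we have $\E[\xi]=O(c_xK)$ and $\E|E(B)|=O(K)$.
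\end{lemma}

\begin{proof}
We start with the conditional claim, and fix the slots of $e$. For a depth $z$ and a set $T$, we count the pairs of a cell and a hyperedge $f$ such that $f$ makes the cell positive and $f\cap e=\{e_i:i\in T\}$.

There are at most $D_T(e)$ choices of $f$. The cell must have $e_i\in Z_i$ for $i\in T$, which leaves $2^{\sum_{i\notin T}(z-x_i)_+}$ cells. For each $i>k$ outside $T$, some vertex of $f\setminus e$ must land in $Z_i$. The other $|[k]\setminus T|$ vertices of $f\setminus e$ must land in the at most $d2^{L-z}$ slots of the cell. So the expected number of pairs is at most a constant times
\[
D_T(e)\prod_{i\notin T,\ i>k}2^{(z-x_i)_+-\max\{z,x_i\}}\prod_{i\notin T,\ i\le k}2^{(z-x_i)_+-z}
=K_T(e,2^{-x})\prod_{i\notin T,\ i\le k}2^{(x_i-z)_+}.
\]
Put $u(z)=\sum_{i\le k}(x_i-z)_+$. Summing over $T$, we expect $O(K2^{u(z)})$ positive cells of depth $z$. Since $u(L)=0$, this bounds $\E|E(B)|$. It also gives
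\[
\E[\xi]=O(K)\sum_{z=z_0}^{L-1}2^{\alpha(L-z)+u(z)}.
\]
As $z_0\ge\bar x$, we have $u(z_0)\le\sum_{i\le k}(z_0-x_i)_+$, so the first term of the sum is at most $c_x$. If $\alpha>0$, the terms decrease geometrically. If $\alpha=0$, they at least halve at each step until they equal $1$. In both cases the sum is $O(c_x)$.

Without conditioning, the same count applies with $T=\emptyset$ and with $m$ choices of $f$.
\end{proof}

\begin{lemma}\label{lem:sum}
Let $\mathcal F\subseteq\bigcup_\ell\X_\ell$ contain at most one shape for each value of $(x_1,\dots,x_{d-1})$. Then $\sum_{x\in\mathcal F}c_x=O(\Phi)$. In particular this holds for $\mathcal F=\X_\ell$.
\end{lemma}

\begin{proof}
Let $z=\max\{\bar x,x_a\}$ and $\varphi(x)=\sum_i(z-x_i)_+-\alpha z$. Then $c_x=L+O(n^\alpha2^{\varphi(x)})$. The terms $L$ add up to $O(L^d)=O(n^{\alpha+g})$. It remains to show that $\sum_x2^{\varphi(x)}=O(n^g+L^h)$.

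\emph{Case 1: $a\ge1$ and $x_a\ge\bar x$.} Then $\varphi(x)\le-(\alpha-a+1)x_a$, where $\alpha-a+1>0$. At most $(j+1)^{a-1}(L+1)^h$ shapes of $\mathcal F$ have $x_a=j$. So this case contributes $O(L^h)$.

\emph{Case 2: $a=0$ or $x_a<\bar x$.} Then $z=\bar x$. If $a=0$, then $g>0$ and so $k\ge2$. If $a\ge1$, then $x_a<\bar x\le x_k$ and so $a<k$. Either way there is $r$ with $\max\{a,1\}\le r<k$ and $x_r\le\bar x\le x_{r+1}$. With $\lambda=(r-\alpha)/k\in[0,1)$ we get
\[
\varphi(x)=\lambda\sum_{i\le k}x_i-\sum_{i\le r}x_i=\lambda(k-r)L-\lambda\sum_{r<i\le k}(L-x_i)-(1-\lambda)\sum_{i\le r}x_i .
\]
If $\lambda=0$, then $r=a\ge1$ and $\varphi(x)\le-x_a$. These shapes contribute $O(L^h)$ as in Case 1. Suppose $\lambda>0$. We have $\lambda(k-r)\le g$, and each coordinate $x_i$ with $i>k$ takes at most $L-x_k+1$ values. The sum over the first $k$ coordinates converges geometrically, so each $r$ contributes $O(2^{gL})$.
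\end{proof}

\subsection{The sampler}

The \emph{load} of $B$ is the maximum $b$ of three numbers: $1$, $|E(B)|$, and the total charge of \texttt{List}$(B)$ divided by $c_x$. A \emph{random budget} is an independent variable $\beta$ with $\Pr[\beta\ge y]=y^{-1-\eta}$ for $y\ge1$. Its mean is $1+1/\eta=O(1)$.

\paragraph{Trial.} Draw a placement and run \texttt{List}$(B)$. Output at most one hyperedge of $E(B)$, each with probability $b^{-1-\eta}$. This is possible because $b\ge|E(B)|$.

\paragraph{Replay of $e$.} Draw a placement conditioned on $e\in E(B)$, and a random budget $\beta$. Run \texttt{List}$(B)$, but stop if the charge is about to exceed $\beta c_x$. Succeed if it finishes with at most $\beta$ hyperedges.

\begin{lemma}\label{lem:sampler1}
These procedures form a sampler.
\end{lemma}

\begin{proof}
The replay succeeds exactly when $b\le\beta$. So $\psi_x(e)=\E[b^{-1-\eta}\mid e\in E(B)]$, and the trial outputs $e$ with probability $\kappa2^{-\ell}\psi_x(e)$. Lemmas~\ref{lem:list} and~\ref{lem:sum} give (S1). A replay costs at most $\beta c_x$, which gives (S2).

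For (S3), order the hyperedge $e$ arbitrarily and take $W(e)$ and $x$ from Lemma~\ref{lem:shape}(a). Permute the coordinates of $e$ and $x$ together so that $x\in\X_\ell$. This does not change $K=\max_TK_T(e,2^{-x})\ge1$. Given $e\in E(B)$, the event that $e_i\in X_i$ for all $i$ has probability $1/d!$. Conditioned on it, $\E[b]=O(K)$ by Lemma~\ref{lem:list}. Jensen's inequality gives $1/\psi_x(e)=O(K^{1+\eta})=O(W(e))$. Now sum over the hyperedges.
\end{proof}

\subsection{Threshold checking}

Let $\Gamma=2^7$.

\begin{lemma}[Procedure \texttt{Threshold}]\label{lem:threshold}
Given $M=2^{\ell_0}\ge1$, there is a test of worst-case cost $O(\Phi)$ that answers ``large'' with probability at least $2/3$ if $m\ge M$, and ``small'' with probability at least $2/3$ if $m\le M/\Gamma$.
\end{lemma}

\begin{proof}
We run \texttt{Estimate}$(\ell,t_0)$ for all $\ell_0\le\ell\le dL$ together. Group the shapes of these levels into \emph{chains} according to $(x_1,\dots,x_{d-1})$. For each chain draw $\mathrm{Poisson}(t_0)$ placements. For each placement, run the trials of the chain in order of increasing $x_d$, and stop after the first box without hyperedges. The boxes are nested, so the omitted trials would have had no output. Shapes of the same level lie in different chains. Hence each $\hm_\ell$ has the right distribution.

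By Lemma~\ref{lem:sum}, the charges $c_x$ of the first shapes of the chains add up to $O(\Phi)$ in expectation. A later shape of level $\ell$ is reached with probability $O(m2^{-\ell})$. By Lemmas~\ref{lem:est}, \ref{lem:list} and~\ref{lem:sum}, all other charges at level $\ell$, including replays, have expectation $O(\Phi m2^{-\ell})$. So the expected total is at most $C\Phi\cdot(1+m/M)$ for a constant $C$.

Stop and answer ``large'' if the total is about to exceed $20C\Phi$. Otherwise answer ``large'' exactly when some level fires. If $m\ge M$, then $\ell^*\ge\ell_0$, and the error is at most $0.01$ by \eqref{eq:fire}. If $m\le M/\Gamma$, the error is at most $1/10+8/\Gamma<1/3$.
\end{proof}

\subsection{Procedure to find the level}

For $U\subseteq V$, let $m(U)$ count the hyperedges inside $U$, and let $\bar m(U)=\max\{1,m(U)\}$. We write \texttt{Threshold}$(U,M)$ for the above test on the subhypergraph induced by $U$. Since $\alpha+g>0$, we can fix an integer $H>2d$ such that $R=\binom Hd$ satisfies
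\begin{equation}\label{eq:H}
8(1+\ln R)(2d/H)^{\alpha+g}\le1/2 .
\end{equation}

\paragraph{Procedure \texttt{Coarse}$(U)$.}
\begin{enumerate}
\item If $|U|<H$, query every $d$-subset of $U$ and return the least power of two that is at least $\bar m(U)$.
\item Split $U$ into $H$ nearly equal parts. Let $U_1,\dots,U_R$ be the unions of $d$ parts, in random order. Set $M=1$.
\item For $j=1,\dots,R$: if \texttt{Threshold}$(U_j,\Gamma M)$ says ``large'', set $M=2\cdot\texttt{Coarse}(U_j)$.
\item Starting from $M'=\max\{1,M/(4\Gamma)\}$, double $M'$ until \texttt{Threshold}$(U,M')$ says ``small''. Return $M'$.
\end{enumerate}

\begin{lemma}[Correctness of \texttt{Coarse}]\label{lem:coarse}
\texttt{Coarse}$(V)$ can be implemented at cost $O(\Phi)$ so that, with probability $0.9$, it returns a power of two in $[\bar m(V),2\Gamma\bar m(V)]$.
\end{lemma}

\begin{proof}
First consider an ideal run, in which every wrong answer of \texttt{Threshold} is corrected. At a threshold $M$, ``small'' then implies fewer than $M$ hyperedges, and ``large'' implies more than $M/\Gamma$.

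We prove the accuracy claim for all $U$ by induction. A recursive call on $U_j$ happens only if $m(U_j)>M$, and it then at least doubles $M$. After step $j$ we have $m(U_j)<\Gamma M$ and $M\le4\Gamma\bar m(U)$. Every hyperedge in $U$ lies in some $U_j$, so at the end $m(U)<R\Gamma M$. Step 4 thus starts with $M'\le\bar m(U)$, makes $O(1)$ tests, and returns a value in $[\bar m(U),2\Gamma\bar m(U)]$.

Call $j$ a \emph{record} if $m(U_j)>m(U_i)$ for all $i<j$. We expect at most $1+\ln R$ records. After a record $j$ we have $M>m(U_j)/\Gamma$. Until the next record, each recursive call needs $M<m(U_j)$ and at least doubles $M$, so there are at most $7$ of them. Each call therefore makes at most $8(1+\ln R)$ recursive calls in expectation.

At recursion depth $i$ there are $O(R^i)$ tests. Replace each by the majority of $O(i+1)$ repetitions, so that it errs with probability at most $c(2R)^{-i}$ for a small constant $c$. The real and ideal runs then agree with probability $0.99$. Sets at depth $i$ have size at most $(2d/H)^in$, and $\Phi(n')=O((n'/n)^{\alpha+g}\Phi(n))$ for $n'\le n$. By \eqref{eq:H}, the ideal run has expected cost $\sum_iO((i+1)2^{-i}\Phi)=O(\Phi)$. Stop the real run at $100$ times this bound.
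\end{proof}

Lemmas~\ref{lem:reduce}, \ref{lem:sampler1} and~\ref{lem:coarse} prove Theorem~\ref{thm:upper} whenever $s<d$ or $\alpha>0$.

\section{Hyperedge Estimation with $d$-Colorful Queries of Unit Cost}\label{sec:log}

Now $s=d$ and $\alpha=0$, so $\Phi=\Theta(L^{d-1})$. Let $\X_\ell$ consist of all $x\in\N^d$ of level $\ell$. It has $O(L^{d-1})$ members, and $O(L^{d-2})$ of them have any given value of $x_d$.

To draw a box of shape $x$, give every vertex an independent uniform color in $[d]$ and an independent uniform label in $[0,1]$. For $i<d$, let $X_i$ contain the vertices of color $i$ with label at most $2^{-x_i}$. Independently put each vertex of color $d$ into $X_d$ with probability $2^{-x_d-1}$, and into each of two auxiliary sets $Y_1,Y_2$ with probability $2^{-x_d}$. Then $\Pr[e\in E(B)]=\kappa2^{-|x|}$, where $\kappa=d!/(2d^d)$.

\subsection{Procedure to find confirmed faces}

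A \emph{neighbor} of a $(d-1)$-set $F$ is a vertex $v$ with $F\cup\{v\}\in E$, and $\deg F$ is the number of neighbors. A \emph{face} is a $(d-1)$-set with one vertex in each of $X_1,\dots,X_{d-1}$. It is \emph{active} if it has a neighbor in $Y_1\cup Y_2$. It is \emph{confirmed} if it has a neighbor in $Y_1$ and a neighbor in $Y_2$, possibly the same one. Let $I$ and $J$ be the numbers of active and confirmed faces.

\paragraph{Procedure \texttt{Search}.} A node is a tuple $(Z_1,\dots,Z_{d-1})$, and the root is $(X_1,\dots,X_{d-1})$. A node is \emph{alive} if $\cis(Z_1,\dots,Z_{d-1},Y_j)$ is positive for both $j=1,2$. Start by examining the root. If an alive node consists of singletons, report it. At any other alive node, split each $Z_i$ with $|Z_i|\ge2$ uniformly at random into two parts whose sizes differ by at most one, and examine the resulting at most $2^{d-1}$ children.

\begin{lemma}[Correctness of \texttt{Search}]\label{lem:search}
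\texttt{Search} reports exactly the confirmed faces. Its number $\tau$ of queries always satisfies $\tau=O(1+LI)$. Given the sets $X_i$ and $Y_j$, we have $\E[\tau]=2+O(I+LJ)$. Moreover,
\[
\sum_{x\in\X_\ell}\E[I+LJ]=O(L^{d-1}m2^{-\ell}).
\]
\end{lemma}

\begin{proof}
Every node containing a confirmed face is alive, which gives the first claim. Each alive node causes at most $2^d$ further queries. The tree has depth at most $L$. Nodes of the same depth contain disjoint sets of faces, and each alive node contains an active face. Hence $\tau=O(1+LI)$.

An alive node contains either a confirmed face or two distinct active faces. At most $(L+1)J$ nodes are of the first kind. Consider a node of the second kind. Two of its active faces differ in some coordinate. Whatever happened before, the split sends them to different children with probability at least $1/2$. The active faces can be separated at fewer than $I$ nodes of the tree. So we expect at most $2I$ nodes of the second kind.

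For the last claim, counting hyperedges gives $\E[I]\le2m2^{-\ell}$ for every shape. A given $(d-1)$-set $F$ is a face with probability at most $2^{x_d-\ell}$. Given the colors and labels, $Y_1$ and $Y_2$ are independent, so $F$ is then confirmed with probability at most $\min\{1,2^{-x_d}\deg F\}^2$. Two geometric series give
\[
\sum_{j\ge0}2^{j}\min\{1,2^{-j}\deg F\}^2\le4\deg F .
\]
Since $\sum_F\deg F=dm$, we get $\sum_x\E[J]=O(L^{d-2}m2^{-\ell})$.
\end{proof}

\subsection{The sampler}

The load is now $b=\max\{1,J,\tau/L\}$. By Lemma~\ref{lem:search}, $b=O(1+I)$.

\paragraph{Trial.} Draw the sets and run \texttt{Search}. Choose at most one confirmed face $F$, each with probability $b^{-1-\eta}$. If $F$ has exactly one neighbor $v$ in $X_d$, output $F\cup\{v\}$. Binary search does this with $O(L)$ queries.

\paragraph{Replay of $e$.} Draw the sets conditioned on $e\in E(B)$. Let $v$ be the vertex of $e$ in $X_d$, and let $F=e\setminus\{v\}$. With three queries, \emph{check} that $F$ is confirmed and has no neighbor in $X_d\setminus\{v\}$. If the check passes, draw a random budget $\beta$ and run \texttt{Search} for at most $\beta L$ queries. Succeed if it finishes with $J\le\beta$.

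\begin{lemma}\label{lem:sampler2}
These procedures form a sampler.
\end{lemma}

\begin{proof}
Fix the sets and the random splits, and suppose that $e\in E(B)$. If the check passes, the trial outputs $e$ with probability $b^{-1-\eta}$, and the replay succeeds with the same probability. Otherwise both probabilities are zero. This is the required relation between trials and replays. The binary search is run only when $J\ge1$, so Lemma~\ref{lem:search} gives (S1).

For (S2), fix one of the $d$ choices of $v$ and put $\lambda=2^{-x_d}\deg F$. The set $Y_1$ contains a neighbor of $F$ with probability at most $\lambda$. Each neighbor other than $v$ lies in $X_d$ independently with probability $2^{-x_d}/(2d)$. So the check passes with probability at most $\min\{\lambda,\exp(-(\lambda-1)/(2d))\}$. The sum of this bound over $x_d\in\N$ is $O(1)$, so its sum over $\X_\ell$ is $O(L^{d-2})$. A passed check leads to $O(L)$ queries in expectation, and (S2) follows.

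For (S3), order $e$ and take $x$ from Lemma~\ref{lem:shape}(b). Condition on $e_i\in X_i$ for all $i$, which has probability $1/d!$ given $e\in E(B)$. Now $v=e_d$ and $1\le\lambda<2$. A binomial variable is at least the integer part of its mean with probability at least $1/2$. So with probability at least $1/2$, the number of neighbors of $F$ of color $d$ is at least $1+\lfloor(\deg F-1)/d\rfloor\ge(\deg F)/d$. Given the colors, the sets $Y_1,Y_2,X_d$ are independent. The check therefore passes with probability at least
\[
c=\tfrac12\bigl(1-\exp(-1/d)\bigr)^2\exp(-2).
\]
Let $K=\max_{T\subseteq[d-1]}K_T(e,2^{-x})$, so that $K\ge\lambda\ge1$. Each active face comes from a hyperedge $f$ of a box $(X_1,\dots,X_{d-1},Y_j)$. For $T\subseteq[d-1]$, at most $D_T(e)$ hyperedges $f$ have $f\cap F=\{e_i:i\in T\}$. Each lies in that box with probability $O(\prod_{i\notin T}2^{-x_i})$. This holds even if $v\in f$, because the conditioning does not put $v$ into $Y_j$. Hence $\E[I]=O(K)$.

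By Markov's inequality, with probability at least $c/2$ the check passes and $b=O(K)$. So $1/\psi_x(e)=O(K^{1+\eta})=O(W(e))$, and we sum over the hyperedges.
\end{proof}

\subsection{Procedure to find the level}

\begin{lemma}\label{lem:level}
With $O(L^{d-1})$ queries one can find, with probability $0.9$, an integer in $[\ell^*,\ell^*+10]$.
\end{lemma}

\begin{proof}
Group the shapes of level at most $dL$ into $O(L^{d-1})$ chains according to $(x_2,\dots,x_d)$. A \emph{sample} of a chain consists of the colors, the labels and the sets $X_d,Y_1,Y_2$. It defines nested boxes for all shapes of the chain. Its \emph{height} $\Lambda$ is the largest level in the chain at which the root of \texttt{Search} is alive, or $-1$ if there is none.

For $0\le\ell\le dL$, two queries at the first shape of level at least $\ell$ decide whether $\Lambda\ge\ell$. This event has probability at most $m2^{-\ell}$. A doubling search from $\ell$ either finds $\Lambda$ or shows that $\Lambda<\ell$, using $O(1+\log(1+(\Lambda-\ell)_+))$ queries. For a sample of a uniformly random chain, let
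\[
\mu(\ell)=\E\bigl[\log(1+(\Lambda-\ell)_+)\bigr].
\]
Then $\mu(\ell^*)\le\E[(\Lambda-\ell^*)_+]\le\sum_{j\ge1}2^{-j}=1$. The algorithm has three steps.

\emph{Step 1.} Find the heights of $O(\log^3(L+1))$ samples of random chains. This takes $O(\log^4(L+1))=O(L)$ queries. By Hoeffding's inequality and a union bound, with probability $0.99$ the empirical means estimate all $dL+1$ values $\mu(\ell)$ to within $1$. Assume that this holds. Let $\ell_0$ be the least level whose empirical mean is at most $2$. Then $\ell_0\le\ell^*$ and $\mu(\ell_0)\le3$.

\emph{Step 2.} Draw $\mathrm{Poisson}(t_0)$ fresh samples of every chain, and run the doubling search from $\ell_0$ on each. Since $\mu(\ell_0)\le3$, this takes $O(L^{d-1})$ queries in expectation.

\emph{Step 3.} For $\ell=dL,dL-1,\dots,\ell_0$, run \texttt{Estimate}$(\ell,t_0)$ on these samples. Skip the samples with $\Lambda<\ell$, whose trials have no output. Return the first level that fires, or $\ell_0$ if none does.

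Every trial that is run has an alive root, and so has $I\ge1$. By Lemmas~\ref{lem:est} and~\ref{lem:search}, level $\ell$ therefore takes $O(L^{d-1}m2^{-\ell})$ queries in expectation. The sum over $\ell\ge\ell^*$ is $O(L^{d-1})$. If $m\ge1$, then by \eqref{eq:fire} the step stops in $[\ell^*,\ell^*+10]$ with probability at least $0.98$. If $m=0$, it returns $\ell_0=\ell^*=0$. Stopping the algorithm after $CL^{d-1}$ queries, for a large constant $C$, adds at most $0.01$ to the failure probability.
\end{proof}

Lemmas~\ref{lem:reduce}, \ref{lem:sampler2} and~\ref{lem:level} complete the proof of Theorem~\ref{thm:upper}. \qed

\section{Lower Bounds}\label{sec:lower}

We deduce Theorem~\ref{thm:lower} from two lemmas.

\begin{lemma}[Polynomial lower bound]\label{lem:core}
Estimating $m$ has expected cost $\Omega(n^{\alpha+g})$ on some input.
\end{lemma}

\begin{lemma}[Logarithmic lower bound]\label{lem:box}
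Let $r=0$ if $\alpha=0$, and $r=\lfloor\alpha\rfloor+1$ otherwise. If $r\le d-2$, then estimating $m$ has expected cost $\Omega(n^\alpha\log^{d-r-1}n)$ on some input.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
If $g>0$ or $h=0$, Lemma~\ref{lem:core} gives $\Omega(\Phi)$. Otherwise $d-s\le\alpha\le d-2$. If $\alpha$ is zero or not an integer, then $d-r-1=h\ge1$, and Lemma~\ref{lem:box} gives $\Omega(\Phi)$. In the remaining case $\alpha$ is exceptional and $d-r-1=h-1$. We then use Lemma~\ref{lem:box} if $h\ge2$, and Lemma~\ref{lem:core} if $h=1$.
\end{proof}

\subsection{Adaptive queries against a random background}

Let $\U$ be a family of possible hyperedges. We identify a query with the set $Q\subseteq\U$ of those $d$-sets whose presence would make it positive. Let $P\subseteq\U$ be a random nonempty family of fixed size, and put $\rho=(1-\eps)|P|/(12|\U|)$.

\begin{lemma}\label{lem:hide}
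Suppose that every allowed query $Q$ and every $S\subseteq Q$ satisfy
\begin{equation}\label{eq:hide}
\Pr[\emptyset\ne P\cap Q\subseteq S]\cdot\exp(-\rho|S|)\le\delta\cdot\mathrm{cost}(Q).
\end{equation}
Then estimating $m$ has expected cost at least $1/(6\delta)$ on some input contained in $\U$.
\end{lemma}

\begin{proof}
Let $G_0$ contain each member of $\U$ independently with probability $\rho$, independently of $P$. Let $G_1=G_0\cup P$. Run the algorithm on both inputs with the same coins. Both outputs are correct with probability at least $1/3$. By Markov's inequality, $2|G_0|<(1-\eps)|P|$ with probability at least $5/6$, and in that case no output is correct for both inputs. So the two runs diverge with probability at least $1/6$.

Fix the coins and a history of queries and answers. Let $N$ be the union of its negative queries, let $Q$ be the next query, and let $S=Q\setminus N$. The runs can first diverge here only if $G_0$ produces this history, $G_0\cap S=\emptyset$, and $\emptyset\ne P\cap Q\subseteq S$.

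Given that $G_0$ produces the history, $G_0\setminus N$ has a product distribution conditioned on an increasing event, namely that all the positive queries are hit. Harris's inequality \cite{Harris} says that an increasing and a decreasing event are negatively correlated under a product distribution. So $G_0\cap S=\emptyset$ has conditional probability at most $\exp(-\rho|S|)$. Since $P$ is independent of $G_0$, the conditional probability of first diverging here is at most $\delta\cdot\mathrm{cost}(Q)$. Summing over histories and averaging over the coins, we get $1/6\le\delta\cdot\E[\text{cost on }G_0]$.
\end{proof}

\subsection{Proof of the polynomial lower bound}

\begin{proof}[Proof of Lemma~\ref{lem:core}]
Let $\U=\binom Vd$, and let $Q$ be a query on $q$ vertices in total.

If $g=0$, let $P$ consist of one random $d$-set. It lies in $Q$ with probability at most $(q/n)^d\le(q/n)^\alpha$. So \eqref{eq:hide} holds with $\delta=n^{-\alpha}$.

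If $g>0$, it is attained at an integer $r$ with $\alpha<r<k$. Let $P$ consist of all $d$-sets that contain a uniformly random $r$-set $C$. Then $\Pr[P\cap Q\ne\emptyset]\le(q/n)^r$.

Suppose that $f\in P\cap Q$. The set $C$ meets at least one of the $s$ query sets. So some $f_0$ with $C\subseteq f_0\subseteq f$ and $|f_0|=r+s-1$ meets all of them. Adding any $k-r$ further queried vertices to $f_0$ gives a member of $P\cap Q$. As $q\ge d$, it follows that
\[
|P\cap Q|\ge\binom{q-r-s+1}{k-r}=\Omega(q^{k-r}).
\]
By symmetry $\E|P\cap S|=O(\rho|S|)$. Markov's inequality now gives
\[
\Pr[\emptyset\ne P\cap Q\subseteq S]=O(\rho|S|\,q^{r-k}).
\]
Since $y\exp(-y)\le1$, the left side of \eqref{eq:hide} is $O(\min\{(q/n)^r,q^{r-k}\})$. After division by $q^\alpha$, the first term increases with $q$ and the second decreases. They meet at $q=n^{r/k}$, where both equal $n^{-r(k-r+\alpha)/k}=n^{-\alpha-g}$. So Lemma~\ref{lem:hide} applies with $\delta=O(n^{-\alpha-g})$.
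\end{proof}

\subsection{Proof of the logarithmic lower bound}

\begin{proof}[Proof of Lemma~\ref{lem:box}]
Let $w=\lfloor\log(n/d)\rfloor$ and $\nu=d-r-1$. Fix disjoint vertex sets $V_1,\dots,V_d$ of size $2^w$, and let $\U=V_1\times\dots\times V_d$. On $\U$, an $s$-colorful query is a union of at most $s^d$ products $Q_1\times\dots\times Q_d$ with $Q_i\subseteq V_i$, each using only queried vertices. At a constant loss we may therefore assume that every query $Q$ is a nonempty product. Its cost is $q^\alpha$, where $q=\sum_i|Q_i|$.

Choose $y=(y_{r+1},\dots,y_d)\in\N^{d-r}$ uniformly among the $\Theta(w^\nu)$ vectors with sum $w$. Let $P=A_1\times\dots\times A_d$, where $A_i$ is a uniformly random subset of $V_i$ of size $1$ for $i\le r$, and of size $2^{w-y_i}$ for $i>r$. The size of $P$ does not depend on $y$, and $\rho=\Theta(2^{-(r+1)w})$. Define
\[
\theta=\prod_{i\le r}\frac{|Q_i|}{2^w}\le1,\qquad R=2^{-w}\prod_{i>r}|Q_i|,\qquad\text{so that}\qquad\rho|Q|=\Theta(\theta R).
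\]

We first bound the probability that $P$ meets $Q$. Given $y$, it is at most $\theta2^{-j(y)}$, where $j(y)=\sum_{i>r}(y_i-\log|Q_i|)_+$. We have
\[
\sum_{i>r}\bigl|y_i-\log|Q_i|\bigr|=2j(y)+\log R .
\]
The vector $y$ is determined by $\nu$ of its coordinates. So for each $j\in\N$, only $O((j+\log(2+R))^\nu)$ vectors have $j(y)<j+1$. Summing over $j$ with weights $2^{-j}$ gives
\begin{equation}\label{eq:hit}
\Pr[P\cap Q\ne\emptyset]=O\bigl(w^{-\nu}\theta\log^\nu(2+R)\bigr).
\end{equation}

The distribution of $P$ is invariant under permutations of each $Q_i$. Hence, given $P\cap Q\ne\emptyset$, a uniformly random member of $P\cap Q$ is uniform in $Q$. It follows that
\[
\Pr[\emptyset\ne P\cap Q\subseteq S]\le\Pr[P\cap Q\ne\emptyset]\cdot|S|/|Q| .
\]
Also $(|S|/|Q|)\exp(-\rho|S|)\le\min\{1,1/(\rho|Q|)\}$, and $\log(2+R)\le\log(2+\theta R)\log(2/\theta)$. By \eqref{eq:hit}, the left side of \eqref{eq:hide} is therefore at most a constant times
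\[
w^{-\nu}\cdot\theta\log^\nu(2/\theta)\cdot\log^\nu(2+\theta R)\min\Bigl\{1,\frac1{\theta R}\Bigr\}
=O\bigl(w^{-\nu}\,\theta\log^\nu(2/\theta)\bigr).
\]
If $\alpha=0$, then $\theta=1$. Otherwise $\alpha<r$, and $\theta\log^\nu(2/\theta)=O(\theta^{\alpha/r})=O((q/n)^\alpha)$. In both cases Lemma~\ref{lem:hide} applies with $\delta=O(n^{-\alpha}w^{-\nu})$.
\end{proof}

\section{Discussion and Applications}\label{sec:app}

The reductions of \cite{DL,DLM22,DLM24} lose polylogarithmic factors. They therefore do not carry logarithmic speedups over from decision to approximate counting. Theorem~\ref{thm:upper} does.

\begin{corollary}[Constant overhead]
Suppose that a deterministic algorithm answers any $d$-colorful query on $q$ vertices in time $\mathsf T(q)$, and that $\mathsf T(q)/q^\alpha$ is nondecreasing for some $\alpha\in(d-2,d]$. Then $m$ can be estimated by calls to this algorithm of total running time $O(\eps^{-2}\mathsf T(n))$.
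\end{corollary}

\begin{proof}
Here $g=h=0$, and $\mathsf T(q)\le\mathsf T(n)n^{-\alpha}q^\alpha$ for $q\le n$. Apply Theorem~\ref{thm:upper}.
\end{proof}

For $d=3$, the hypothesis asks only that $\mathsf T(q)/q^{1+\gamma}$ be nondecreasing for some $\gamma>0$. This case includes 3SUM on three lists, triangle detection and negative-weight triangle detection. For each of these, a colorful query amounts to a constant number of instances of the problem itself.

Our bounds also sharpen the comparison with random certificates. For fixed $\eps$, \cite{CDGM} estimate $m$ with $O(\log^2n\log\log n)$ queries that return a uniformly random witness. By Theorem~\ref{thm:lower}, such queries are asymptotically more powerful than $d$-colorful decision queries for every $d\ge4$. The lower bound of \cite{DLM24} gave this for $d\ge6$.

\section{Conclusion}\label{sec:concl}

For fixed $d$ and $\eps$, the query complexity of hyperedge estimation is now known up to a constant factor at every level of the colorful hierarchy. Two questions remain. The first is the factor $\log n$ between Theorems~\ref{thm:upper} and~\ref{thm:lower} at the exceptional cost exponents. The second is the optimal joint dependence on $n$ and $\eps$ across the hierarchy, since our lower bounds treat $\eps$ as a constant.

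\end{document}
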